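\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\EX}{\operatorname{EX}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\M}{\mathcal M}
\newcommand{\Pk}{\mathcal P_k}
\newcommand{\ind}[1]{\overline K_{#1}}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}\par}
\title{An explicit formula for the Tur\'an number of the\\ Cartesian product of an odd cycle and a tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let \(T\) be a tree on \(k\) vertices. Chen, Lu, Sun, Wu and Yuan expressed the Tur\'an number of \(C_{2m+1}\square T\), for large \(n\), through the Tur\'an number of its decomposition family, which they estimated with an additive error of \(\binom k2\). We remove this error for all but finitely many trees. The result is a closed formula and an explicit list of all extremal graphs, both depending only on \(n\) and \(k\). The main step is an analogue of the Faudree--Schelp theorem on paths for the edge blowups of a large tree of arbitrary shape.
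\end{abstract}

\section{Introduction}

The Tur\'an number \(\ex(n,H)\) is the maximum size of a graph of order \(n\) with no subgraph isomorphic to \(H\), and \(\EX(n,H)\) is the set of graphs attaining this maximum. The same notation is used when a family of graphs is forbidden. For nonbipartite \(H\), exact results often pass through the decomposition family of Simonovits~\cite{Sim}, and they become explicit only when the Tur\'an problem for that family is solved.

In the Cartesian product \(H_1\square H_2\), two elements of \(V(H_1)\times V(H_2)\) are adjacent when they agree in one coordinate and are adjacent in the other. For the product of two nontrivial trees, the Tur\'an number has order \(n^{3/2}\). This was shown by Brada\v{c} et al.~\cite{Grid} when one factor is a path, and by Wang and Yang~\cite{WY} in general. He, Li and Feng~\cite{HLF} found the exact Tur\'an number and the extremal graphs of the odd prism \(C_{2m+1}\square K_2\) for large \(n\).

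The closest work to ours is that of Chen, Lu, Sun, Wu and Yuan~\cite{CLSWY}. For a tree \(T\) on \(k\ge2\) vertices and \(F=C_{2m+1}\square T\), they proved that
\[
 \ex(n,F)=\max_{0\le a\le n}\{a(n-a)+g(a)\}
\]
for large \(n\), where \(g(a)\) is the Tur\'an number of the decomposition family of \(F\). They also showed that \((k-1)a-\binom k2\le g(a)\le(k-1)a\). These bounds leave open the value of \(\ex(n,F)\), the structure of the extremal graphs, and the question whether either depends on \(m\) or on the shape of \(T\). We settle these questions for every sufficiently large tree.

The upper bound on \(g(a)\) comes from the Erd\H{o}s--S\'os theorem, proved in 2026 by GPT-6 Astra; see Riordan and Scott~\cite{RS}, who also found the equality cases. That bound can be attained only when \(2k-1\) divides \(a\). To treat all residues we use two further results on tree embeddings. One is an extension of the Erd\H{o}s--S\'os theorem by Liu and Ning~\cite{LN}. The other is the asymptotic form of the Klimo\v{s}ov\'a--Piguet--Rozho\v{n} conjecture for dense graphs, due to Davoodi, Piguet, \v{R}ada and Sanhueza-Matamala~\cite{DPRS}. Our vertex deletion arguments are in the spirit of the work of Faudree and Schelp~\cite{FS} and Kopylov~\cite{Kop} on paths. Splitting a tree between an almost complete subgraph and the rest of the host is a standard idea in work on the Erd\H{o}s--S\'os problem; see for example~\cite{BPS}.

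From now on \(T\) is a tree on \(k\) vertices, \(F=C_{2m+1}\square T\), and \(h=2k-1\). We write \(\vee\) for the join, \(\cup\) for the disjoint union, and \(\ind b\) for the edgeless graph of order \(b\). For \(a=qh+r\) with \(0\le r<h\), let \(\Pk(a)\) consist of \(qK_h\cup K_r\) and, if \(r\in\{k-1,k\}\), also of the graphs
\[
 tK_h\cup\bigl(K_{k-1}\vee\ind{a-th-k+1}\bigr),\qquad 0\le t<q .
\]
These are the extremal graphs for the path \(P_{2k}\) on \(2k\) vertices~\cite{FS}.

\begin{theorem}\label{thm:main}
There is an absolute constant \(k_0\) such that the following holds for every \(m\ge1\), every tree \(T\) on \(k\ge k_0\) vertices, and all \(n\ge n_0(F)\). Write \(n+k-1=2qh+\sigma\rho\) with \(q\in\mathbb Z\), \(\sigma\in\{-1,1\}\) and \(0\le\rho\le h\). Then
\[
 \ex(n,F)=\frac{(n+k-1)^2-\rho^2}{4}+\binom{\max\{\rho-k+1,0\}}{2}.
\]
If \(\rho<k\), the only extremal graph is \((qK_h)\vee\ind{n-qh}\). If \(\rho\ge k\), the extremal graphs are exactly the graphs \(J\vee\ind{n-a}\) with \(J\in\Pk(a)\) and \(a\in\{qh+\sigma(\rho-k),\,qh+\sigma(\rho-k+1)\}\).
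\end{theorem}

As in~\cite{CLSWY}, an \emph{edge blowup} of \(T\) consists of pairwise disjoint edges \(e_x\), \(x\in V(T)\), together with one edge joining \(e_x\) to \(e_y\) for each \(xy\in E(T)\). A graph is \emph{blowup-free} if it contains no edge blowup of \(T\). Theorem~\ref{thm:main} is deduced from the next result, which holds for hosts of every order.

\begin{theorem}\label{thm:blowup}
There is an absolute constant \(k_0\) such that, for every tree \(T\) on \(k\ge k_0\) vertices and every \(a=qh+r\) with \(0\le r<h\), a blowup-free graph of order \(a\) has at most \(q\binom h2+\binom r2\) edges. Equality holds exactly for the members of \(\Pk(a)\).
\end{theorem}

We expect both theorems to hold with \(k_0=2\), but we do not prove this, and our argument gives no useful value of \(k_0\). When \(T\) is a path, both hold for all \(k\ge2\): in that case \(P_{2k}\) is an edge blowup of \(T\), so Theorem~\ref{thm:blowup} follows from~\cite{FS}.

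Section~2 collects the tools. In Section~3 we study a smallest counterexample to Theorem~\ref{thm:blowup}. We show that it has no almost complete subgraph on about \(2k\) vertices, and then that its order is \(O(k)\). An approximate edge count then forces it to be close to \(K_{k-1}\vee\ind{a-k+1}\), and there an exact count applies.

\section{Preliminaries and notation}

Graphs are finite and simple, and \(v(G)\), \(e(G)\) denote the order and size of \(G\). The open and closed neighborhoods of \(x\) are \(N(x)\) and \(N[x]\), and \(d(x)=|N(x)|\). For vertex sets \(A,B\), we put \(d_A(x)=|N(x)\cap A|\), \(N_A[x]=N[x]\cap A\) and \(e(A)=e(G[A])\). If \(A,B\) are disjoint, \(e(A,B)\) counts the edges between them. For a matching \(M\), the graph \(G/M\) has vertex set \(M\), and two members of \(M\) are adjacent if an edge of \(G\) joins them. Thus \(G\) is blowup-free if and only if no \(G/M\) contains \(T\). We use the theorems of Hall, K\H{o}nig and Vizing in their usual forms.

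The \emph{decomposition family} \(\M(F)\) consists of the minimal graphs \(J\) such that \(F\subseteq(J\cup\ind s)\vee\ind s\) for some \(s\). Put \(g(a)=\ex(a,\M(F))\).

\begin{theorem}[{Chen et al.~\cite[Theorem~1.1 and Lemma~2.1]{CLSWY}}]\label{thm:source}
Let \(m\ge1\) and \(k\ge2\).
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2em]
\item All edge blowups of \(T\) lie in \(\M(F)\), and each member of \(\M(F)\) has a component containing \(k\) disjoint edges.
\item For large \(n\), \(\ex(n,F)=\max_a\{a(n-a)+g(a)\}\). The extremal graphs are the graphs \(J\vee\ind{n-a}\) for which \(a\) attains the maximum and \(J\in\EX(a,\M(F))\).
\end{enumerate}
\end{theorem}

\begin{theorem}[{Liu and Ning~\cite[Lemma~3.1]{LN}}]\label{thm:LN}
Let \(D\) be a tree with root \(r\), let \(J\) be a graph with at least one vertex, and let \(S_x\subseteq V(D)\setminus\{r\}\) for each \(x\in V(J)\). If \(\sum_x|S_x|<2e(J)+v(J)\), then there are a subtree \(D'\) containing \(r\) and an embedding \(\varphi\) of \(D'\) in \(J\) such that, for every \(t\in V(D')\), all children of \(t\) in \(S_{\varphi(t)}\) belong to \(D'\).
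\end{theorem}

\begin{theorem}[Davoodi et al.~\cite{DPRS}]\label{thm:DPRS}
For all \(\alpha,\beta>0\) there is \(n_1\) such that the following holds for \(n\ge n_1\) and \(t\ge\beta n\). If a graph of order \(n\) has minimum degree at least \((1+\alpha)t/2\), and at least \(\alpha n\) of its vertices have degree at least \((1+\alpha)t\), then it contains every tree with \(t\) edges.
\end{theorem}

The \emph{deficiency} of \(G\) is \(\df(G)=(k-1)v(G)-e(G)\), and \(\df(A)\) means \(\df(G[A])\). Thus \(\df(G)=\df(G-x)+k-1-d(x)\). For an integer \(a\) with remainder \(r\) modulo \(h\), and for an integer \(x\ge0\), define
\[
 f(a)=\frac{r(h-r)}2,\qquad \|a\|=\min\{r,h-r\},\qquad
 \bar f(x)=\sum_{t=0}^{x-1}\max\{k-1-t,0\}.
\]
The function \(\bar f\) is nondecreasing and concave, it equals \(\binom k2\) for \(x\ge k-1\), and \(f(a)=\bar f(\|a\|)\). For \(0<x,y<h\), the difference \(f(x)+f(y)-f(x+y)\) equals \(xy\) or \((h-x)(h-y)\). Hence
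\begin{equation}\label{eq:subadd}
 f(a+b)\le f(a)+f(b),\quad\text{with equality only if \(h\mid a\) or \(h\mid b\).}
\end{equation}
The deficiency of a graph of order \(a\le h\) is \(f(a)\) plus its number of nonadjacent pairs. The graph \(K_{k-1}\vee\ind b\) has deficiency \(\binom k2\). Every member of \(\Pk(a)\) has deficiency \(f(a)\), and it is blowup-free because none of its components has \(k\) disjoint edges. Theorem~\ref{thm:blowup} therefore says that every other blowup-free graph of order \(a\) has deficiency greater than \(f(a)\).

A vertex of \(G\) is \emph{high} if its degree is at least \(2k-1\).

\begin{lemma}\label{lem:blocks}
Let \(G\) be blowup-free. Let \(J\) be a graph whose vertices, called \emph{blocks}, are pairwise disjoint vertices and edges of \(G\), and suppose that adjacent blocks are joined by an edge of \(G\). If \(\ell\) of the blocks are edges or high vertices, then \(\df(J)\ge k\ell/2\).
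\end{lemma}
\begin{proof}
Call those \(\ell\) blocks marked, and suppose that \(\df(J)<k\ell/2\). Form \(D\) by attaching a new leaf to each vertex of \(T\), and root \(D\) at some \(r\in V(T)\). Put \(S_x=V(T)\setminus\{r\}\) if \(x\) is marked, and \(S_x=V(D)\setminus\{r\}\) otherwise. Then \(\sum_x|S_x|=(2k-1)v(J)-k\ell<2e(J)+v(J)\).

Theorem~\ref{thm:LN} gives a copy of \(T\) in \(J\) whose unmarked blocks are matched to distinct blocks outside the copy. Each unmarked block is a vertex, and we pair it with a neighbor in the block matched to it. The blocks of the copy that are edges are kept. Finally, pair its high vertices one at a time with unused neighbors. This is possible because at most \(2k-2\) other vertices are in use. We obtain an edge blowup of \(T\), a contradiction.
\end{proof}

In particular, \(G/M\) has average degree at most \(k-2\), which is the Erd\H{o}s--S\'os bound. We also use the following special case. If \(L\subseteq W\subseteq V(G)\), and the vertices of \(L\) that are not high can be matched to distinct vertices outside \(W\), then
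\begin{equation}\label{eq:marked}
 \df(W)\ge k|L|/2 .
\end{equation}

\begin{lemma}\label{lem:piece}
For \(1\le t<k\), there are \(c\in V(T)\) and a union of components of \(T-c\) whose order lies between \(t\) and \(2t-1\).
\end{lemma}
\begin{proof}
Root \(T\), and take a deepest vertex \(c\) with at least \(t\) proper descendants. Each branch below \(c\) has at most \(t\) vertices. Collect branches until their total order reaches \(t\).
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\subsection{Degrees and neighborhoods in blowup-free graphs}

A vertex is \emph{low} if its degree is at most \(1.01k\).

\begin{lemma}\label{lem:low}
Let \(k\ge30\), and let \(G\) be a connected blowup-free graph with \(\df(G)\le\binom k2\). Then \(G\) has at most \(k-1\) high vertices. If \(G\) has at least \(4k\) low vertices, or at least \(1.9k\) low and at least \(0.9k\) high vertices, then \(G=K_{k-1}\vee\ind{v(G)-k+1}\).
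\end{lemma}
\begin{proof}
Let \(H\) be the set of high vertices. By \eqref{eq:marked}, \(|H|=k-1-y\) for some \(y\ge0\). Let \(M\) be a maximal matching among the edges of \(G-H\) with a low end, and put \(i=|M|\). Delete one low end of each edge of \(M\), and apply \eqref{eq:marked} to \(H\) together with the other ends. This gives
\[
 \binom k2\ge\frac{k(k-1-y+i)}2-(0.01k+1)i ,
\]
so \(i\le1.1y\).

Let \(S\) be the set of low vertices outside \(V(M)\). Under either hypothesis, \(|S|\ge1.68k\). Deleting both ends of an edge of \(M\) raises the deficiency by at most \((0.01k+1)+(k-1)=1.01k\). In \(G-V(M)\), all neighbors of \(S\) lie in \(H\). Deleting \(S\) as well and using \eqref{eq:marked}, we get
\[
 \binom k2\ge\frac{k(k-1-y)}2-1.01ki+\sum_{u\in S}\bigl(k-1-d_H(u)\bigr)
 \ge\binom k2+(|S|-1.611k)y .
\]
Thus \(y=i=0\), and every low vertex has neighborhood \(H\).

Match \(H\) to \(k-1\) low vertices by a matching \(M'\). Then \(G/M'\) is complete. If \(G-H\) has an edge, then by connectivity it has an edge \(uv\) with \(u\) adjacent to \(H\). Neither \(u\) nor \(v\) is low, so \(uv\) can represent a leaf of \(T\) while \(M'\) represents the other vertices. This is impossible. Hence \(G\subseteq K_{k-1}\vee\ind{v(G)-k+1}\), and the bound on \(\df(G)\) forces equality.
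\end{proof}

\begin{lemma}\label{lem:union}
Fix \(C\ge1\) and \(0<\eta<1\), and let \(k\) be large. Let \(G\) be blowup-free with \(v(G)\le Ck\), let \(G[K]\) have minimum degree at least \((1+\eta)k\), and let \(L\subseteq K\) be matched to vertices outside \(K\). For \(S\subseteq K\), put \(w(S)=|S|+|S\cap L|\). Then there is \(B\subseteq K\) with \(|B|\le\eta k\) such that
\[
 w\bigl(N_K[u]\cup N_K[v]\bigr)\le(2+\eta)k
\]
for every edge \(uv\) of \(G[K\setminus B]\).
\end{lemma}
\begin{proof}
Let \(M\) be a maximum matching of \(G[K\setminus L]\). The set \(I=K\setminus(L\cup V(M))\) is independent. Add to \(M\) the edges matching \(L\) outside \(K\). As long as some \(z\in L\) is matched outside \(K\) and has an uncovered neighbor in \(I\), rematch \(z\) to that neighbor. Call the resulting matching \(M'\).

Every edge of \(M'\) has an end in \(K\) with at most one neighbor in \(K\setminus V(M')\). For edges of \(M\), this holds because \(M\) has no augmenting path. For the other edges, it follows from the independence of \(I\) and the stopping rule. Hence \(G/M'\) has minimum degree at least \((1+\eta)k/2-1\). Also, each \(S\subseteq K\) meets at least \((w(S)-|I|)/2\) edges of \(M'\).

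Call an edge \(uv\) of \(G[K]\) \emph{heavy} if \(N_K[u]\cup N_K[v]\) meets at least \((1+\eta/4)k\) edges of \(M'\). Suppose that there are \(t=\lceil\eta k/100\rceil\) disjoint heavy edges. Add them to \(M'\) and discard the at most \(2t\) edges that they meet, obtaining a matching \(M''\). Then \(G/M''\) has at most \(Ck\) vertices and minimum degree at least \((1+\eta/2)k/2\), and \(t\) of its vertices have degree at least \((1+\eta/5)k\). By Theorem~\ref{thm:DPRS} with \(\alpha=\eta/(100C)\) and \(\beta=1/(2C)\), it contains \(T\), a contradiction.

So the vertex set \(B\) of a maximal matching of heavy edges has size at most \(\eta k/50\). Each \(u\in I\setminus B\) lies on an edge of \(G[K\setminus B]\), and that edge is not heavy. Since \(u\) has at least \((1+\eta)k\) neighbors in \(L\cup V(M)\), it is adjacent to both ends of at least \(3\eta k/4\) edges of \(M\). An edge of \(M\) has at most one common neighbor in \(I\). Therefore \(|I|\le|B|+C/\eta\le\eta k/2\). Every edge \(uv\) that is not heavy now satisfies
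\(w(N_K[u]\cup N_K[v])\le2(1+\eta/4)k+|I|\le(2+\eta)k\).
\end{proof}

\subsection{A smallest counterexample}

Suppose that Theorem~\ref{thm:blowup} is false. Then, for infinitely many \(k\), there are a tree \(T\) and a blowup-free graph \(G\notin\Pk(a)\) of order \(a\) with \(\df(G)\le f(a)\). For each such \(k\), fix \(T\) and take \(a\) as small as possible. We keep this sequence until the end of the proof of Theorem~\ref{thm:blowup}.

All asymptotic notation refers to \(k\to\infty\), and estimates made for all vertices of a set are uniform. We pass to subsequences freely. In this way a nonnegative quantity may be assumed to be either \(o(k)\) or \(\Omega(k)\), and similarly for \(k^2\). ``Almost all'' means all but \(o(k)\). A graph on \(O(k)\) vertices is \emph{almost complete} if it has \(o(k^2)\) nonadjacent pairs. After \(o(k)\) suitable vertices are deleted from such a graph, every vertex has \(o(k)\) nonneighbors.

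\begin{lemma}\label{lem:basic}
We have \(\df(A)\ge f(|A|)\) for every proper subset \(A\) of \(V(G)\). The graph \(G\) is connected, \(a\ge2k\), and \(G\ne K_{k-1}\vee\ind{a-k+1}\). Its minimum degree is at least the remainder \(r\) of \(a-1\) modulo \(h\).
\end{lemma}
\begin{proof}
The first assertion follows from minimality. Suppose that \(G\) is disconnected. By minimality and \eqref{eq:subadd}, each component is extremal, and at most one component has order not divisible by \(h\). Hence \(G\in\Pk(a)\), a contradiction. If \(a\le h\), then \(\df(G)\le f(a)\) makes \(G\) complete. If \(G=K_{k-1}\vee\ind{a-k+1}\), then \(f(a)=\binom k2\). In both cases \(G\in\Pk(a)\) again. Finally, every vertex \(x\) satisfies \(f(a)\ge f(a-1)+k-1-d(x)\), and \(f(a)-f(a-1)=k-1-r\).
\end{proof}

\begin{lemma}\label{lem:nospot}
The graph \(G\) has no almost complete subgraph on \(2k+o(k)\) vertices.
\end{lemma}
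\begin{proof}
Otherwise there is a set \(W_0\) with \(2k-o(k)\le|W_0|\le h\) in which every vertex has \(o(k)\) nonneighbors. We reach a contradiction in three steps.

\step{Step 1. Embedding near \(W_0\).}
Let \(z\) have at least \(1.1k\) neighbors in \(W_0\). Let \(S\) be a set avoiding \(z\) with \(|S\triangle W_0|=o(k)\), such that each vertex of \(S\setminus W_0\) has at least \(k/20\) neighbors in \(N(z)\cap W_0\). Let \(T_1\) be a rooted tree of order \(k-o(k)\) with \(2(v(T_1)-1)\le|S|\). We claim that there is a copy of \(T_1\) rooted at \(z\) whose other vertices lie in \(S\) and are matched to further distinct vertices of \(S\).

We may shrink \(S\) so that \(|S|=2(v(T_1)-1)\). Write \(S\setminus W_0=\{u_1,\ldots,u_b\}\). Embed the nonroot vertices in \(S\cap W_0\), parents before children. For \(t\le b\), choose the image of the \(t\)th of them adjacent to \(u_t\) as well, and match it to \(u_t\). There are at least \(k/20-o(k)\) choices at each step. The unmatched nonroot images and the unused vertices of \(S\cap W_0\) form two sets of the same size \(k-o(k)\). Each vertex in one set has \(o(k)\) nonneighbors in the other. Hall's theorem gives a perfect matching between them, which proves the claim.

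\step{Step 2. Separating \(W\) from the dense part of the remainder.}
Let \(W^+\) and \(W\) be the sets of vertices with at least \(k/10\), respectively \(1.1k\), neighbors in \(W_0\). Then \(W_0\subseteq W\subseteq W^+\). If \(|W^+|\ge2k\), take an edge \(zz'\) in \(W_0\) and a set \(S\) of size \(2k-2\) with \(W_0\setminus\{z,z'\}\subseteq S\subseteq W^+\setminus\{z,z'\}\). Step~1 with \(T_1=T\) then gives an edge blowup. So \(|W^+|\le h\). Put
\[
 s=h-|W|=o(k),\qquad \mu=\df(W),\qquad O=V(G)\setminus W .
\]
Then \(f(s)\le\mu=o(k^2)\) and \(|O\cap W^+|\le s\).

Starting with \(G[O]\), repeatedly delete a vertex of current degree less than \(2s\). Let \(P\) be the set of deleted vertices, and put \(p=|P|\) and \(R=O\setminus P\). We claim that \(e(W,R)=0\).

Suppose that \(zu\) is an edge with \(z\in W\) and \(u\in R\). Choose \(c\in V(T)\) and a union \(T_2\) of components of \(T-c\) with \(s/2\le v(T_2)\le s\). For \(s>0\) this is possible by Lemma~\ref{lem:piece}, and for \(s=0\) we take \(T_2\) empty. Represent \(c\) by the edge \(zu\). Since \(G[R]\) has minimum degree at least \(2s\), we can greedily embed \(T_2\) in \(G[R]\), attached at \(u\), together with a pendant edge at each of its vertices. Any two vertices of \(W\) have at least \(k/5\) common neighbors in \(W_0\). So Step~1 applies to \(z\), \(S=W\setminus\{z\}\), and \(T_1=T-V(T_2)\) rooted at \(c\). Together these embeddings give an edge blowup of \(T\). This proves the claim, and connectivity now yields \(p\ge1\) and \(s\ge1\).

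\step{Step 3. Counting edges.}
By Lemma~\ref{lem:basic} and the choice of \(P\),
\[
 \df(G)\ge\mu+f(|R|)+p(k-2s)-e(W,P).
\]
On the other hand, \(f(a)\le f(|R|)+f(p-s)\) by \eqref{eq:subadd}. It therefore suffices to prove that
\begin{equation}\label{eq:goal}
 \mu+p(k-2s)-e(W,P)>f(p-s).
\end{equation}
Each vertex of \(P\) has at most \(1.2k\) neighbors in \(W\). If \(p\le s\), then \(\mu-f(p-s)\ge f(s)-f(s-p)\ge p(k-s)\), and \eqref{eq:goal} follows.

Now let \(x=p-s>0\), and let \(j\) be the size of a maximum matching between \(W\) and \(P\). By \eqref{eq:marked}, \(j\le2\mu/k\). By K\H{o}nig's theorem, \(j\) vertices cover all edges between \(W\) and \(P\). A vertex of \(P\setminus W^+\) has at most \(k/8\) neighbors in \(W\). Hence
\[
 e(W,P)\le jp+1.2ks+jk/8\le jp+1.2ks+\mu/4 .
\]
Put \(b=2s+j\). Since \((1-o(1))ks\le\mu=o(k^2)\), we have \(b=O(\mu/k)\), and so \(b=o(k)\) and \(sb\le b^2=o(\mu)\). The left side of \eqref{eq:goal} is thus at least
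\[
 \tfrac34\mu-0.2ks-sb+x(k-b)\ge\tfrac12\mu+x(k-b).
\]
For \(x\le k\) we have \(f(x)\le xk-x^2/2\le x(k-b)+b^2/2\). For \(x>k\) we have \(f(x)\le k^2/2\le x(k-b)\). As \(\mu>0\), this proves \eqref{eq:goal}.
\end{proof}

\subsection{Bounding the order}

\begin{lemma}\label{lem:order}
We have \(a=O(k)\).
\end{lemma}
\begin{proof}
Suppose that \(a/k\to\infty\). Let \(H\) be the set of high vertices and put \(G'=G-H\). By Lemmas~\ref{lem:low} and~\ref{lem:basic}, \(|H|<k\) and there are fewer than \(4k\) low vertices.

\step{Step 1. Only \(O(k^2)\) edges meet \(H\).}
Among the maximum matchings \(M\) of \(G'\), choose one maximizing \(e(U,H)\), where \(U=V(M)\). The set \(I=V(G')\setminus U\) is independent. Regard the edges of \(M\) and the vertices of \(H\) as blocks, and let \(d'(u)\) be the number of these blocks containing a neighbor of \(u\in I\). An edge of \(M\) has at most one common neighbor in \(I\), so \(\sum_{u\in I}d'(u)\ge\sum_{u\in I}d(u)-|M|\).

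Add as further blocks the vertices of \(I_1=\{u\in I:d'(u)\ge k-1\}\), and join two blocks whenever \(G\) has an edge between them. The resulting graph has at least
\[
 \tfrac14\bigl(e(U)-|M|\bigr)+\tfrac12e(U,H)+\sum_{u\in I_1}d'(u)
\]
edges. By Lemma~\ref{lem:blocks}, it has at most \((k-2)(|M|+|H|)/2+(k-1)|I_1|\) edges. Multiply by four, and use
\(4\sum_{u\in I_1}(d'(u)-k+1)\ge\sum_{u\in I}(d'(u)-k+1)\). We obtain
\[
 e(U)+2e(U,H)+\sum_{u\in I}\bigl(d(u)-k+1\bigr)\le(k-1)|U|+2k|H| .
\]
Since \(e(G)=e(U)+e(U,H)+e(H)+\sum_{u\in I}d(u)\), it follows that
\[
 e(U,H)\le\df(G)+e(H)+2k|H|\le3k^2 .
\]

If \(u\in I\) is adjacent to \(v\), where \(vv'\in M\), then \(d_H(u)\le d_H(v')\) by the choice of \(M\). Therefore \(\sum_{u\in I}d_H(u)d_U(u)\le2k\,e(U,H)\le6k^3\). A vertex of \(I\) that is not low has \(d_U(u)\ge0.01k\). Hence \(e(I,H)\le4k^2+600k^2\), as required.

\step{Step 2. Finding an almost complete neighborhood.}
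In this step all degrees and neighborhoods are taken in \(G'\). This graph has maximum degree at most \(2k-2\) and, by Step~1, it has \((1-o(1))ka\) edges. So \(\sum_x(2k-1-d(x))=o(ka)\).

By Vizing's theorem, \(E(G')\) splits into matchings \(M_1,\ldots,M_{2k-1}\). Each \(G'/M_i\) has average degree at most \(k-2\), and thus
\[
 \sum_{uv\in M_i}\bigl|(N(u)\cup N(v))\cap V(M_i)\bigr|\le2(k-1)|M_i| .
\]
A vertex \(x\) is missed by \(2k-1-d(x)\) of the matchings. For each of these, it lies in at most \(2k\) of the sets \(N(u)\cup N(v)\). Summing over \(i\) gives
\[
 \sum_{uv\in E(G')}|N(u)\cup N(v)|\le(2+o(1))k^2a .
\]
Also \(\sum_{uv\in E(G')}(d(u)+d(v))=\sum_xd(x)^2\ge(4-o(1))k^2a\). Consequently
\[
 \sum_xe(N(x))=\sum_{uv\in E(G')}|N(u)\cap N(v)|\ge(2-o(1))k^2a .
\]
Some neighborhood, which has at most \(2k-2\) vertices, therefore spans \((2-o(1))k^2\) edges. This contradicts Lemma~\ref{lem:nospot}.
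\end{proof}

\subsection{An approximate edge count}

\begin{lemma}\label{lem:count}
Let \(J\) be a graph on \(O(k)\) vertices in which \(|N[u]\cup N[v]|\le b\) for every edge \(uv\), where \(b=2k+o(k)\) is an integer. Then \(\df(J)\ge f(v(J))-o(k^2)\). If also \(v(J)\ge2k-o(k)\) and \(\df(J)\le f(v(J))+o(k^2)\), then \(J\) has an almost complete subgraph on \(2k+o(k)\) vertices.
\end{lemma}
\begin{proof}
If \(v(J)\le b\), then \(\df(J)-f(v(J))\) is the number of nonadjacent pairs, up to \(o(k^2)\), and both assertions follow. Assume that \(v(J)>b\). Put \(\phi(u)=b-|N[u]|\ge0\), so that \(\df(J)=\frac12\sum_u\phi(u)+o(k^2)\). Let \(s=\phi(v)\) be the least value of \(\phi\), and put \(A=N[v]\). Then \(|A|=b-s\), and each vertex of \(A\) has at most \(s\) neighbors outside \(A\).

Suppose first that \(s\ge0.175b\), and write \(v(J)=(2+\beta)k\). Then \(\df(J)\ge0.175(2+\beta)k^2-o(k^2)\). The number \(0.175(2+\beta)\) exceeds \(\beta-\beta^2/2\) by at least \(0.009\) for every \(\beta\), and it is at least \(0.525\) for \(\beta\ge1\). Hence \(\df(J)\ge f(v(J))+\Omega(k^2)\).

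Now let \(s<0.175b\). For \(W\subseteq V(J)\), write \(\overline W=V(J)\setminus W\) and
\[
 \Delta(W)=\sum_{u\in W}\bigl(\phi(u)-d_{\overline W}(u)\bigr).
\]
Then
\begin{equation}\label{eq:Delta}
 \df(J)=\df(J-W)+\tfrac12\Delta(W)+o(k^2).
\end{equation}
We find \(W\supseteq A\) with \(|W|=b\) and \(\Delta(W)\ge s^2/100\). Note that \(\Delta(A)\ge0\), and that adding a vertex with \(t\) neighbors outside the current set increases \(\Delta\) by \(b-1-2t\). Starting with \(A\), add vertices with \(t\le0.495b\) until the set has size \(b\) or no such vertex remains. If the size reaches \(b\), then \(\Delta(W)\ge s(0.01b-1)\ge s^2/100\).

Otherwise the process stops at a set \(W'\), which we extend arbitrarily to a set \(W\) of size \(b\). Suppose that \(u\in A\) has a neighbor \(x\notin W'\). Among the more than \(0.495b\) neighbors of \(x\) outside \(W'\), at most \(s\) lie in \(N[u]\), and at most \(\phi(u)\) lie outside \(N[u]\). So \(u\) contributes at least \(0.495b-2s\) to \(\Delta(W)\). Every other vertex of \(A\) contributes at least \(s\), and each vertex of \(W\setminus A\) contributes at least \(2s-b\). Thus
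\[
 \Delta(W)\ge(b-s)\min\{s,\,0.495b-2s\}-s(b-2s).
\]
The right side equals \(s^2\) for \(s\le0.165b\). For \(0.165b\le s\le0.175b\), it is at least \((0.825\cdot0.145-0.175\cdot0.65)b^2>0.005b^2\). So \(W\) is as required.

Since \(f(v(J)-b)=f(v(J))+o(k^2)\), a bounded number of applications of \eqref{eq:Delta} proves the first assertion. Under the additional hypotheses, we must have \(s<0.175b\) and \(\Delta(W)=o(k^2)\). Then \(s=o(k)\), only \(o(k^2)\) edges leave \(A\) or \(W\), and \(\sum_{u\in A}\phi(u)=o(k^2)\). Hence \(J[A]\) is almost complete.
\end{proof}

\begin{lemma}\label{lem:reduction}
We have \(\|a\|=k-o(k)\). Moreover, \(G\) has a matching \(M_0\) with \(k+o(k)\) edges and a set \(X\), consisting of one end of each edge of \(M_0\), such that \(G[X]\) is almost complete.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:order}, \(a\le Ck\) for a constant \(C\). Let \(\eta\) tend to zero so slowly that Lemma~\ref{lem:union} applies with \(C\) and \(\eta\). The proof has four steps.

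\step{Step 1. Deleting vertices of small degree.}
Delete vertices of current degree less than \((1+\eta)k\), one at a time, until none is left or only \(k\) vertices remain. Let \(K\) be the set of remaining vertices and \(P\) the set of deleted ones. Take a maximum matching between \(K\) and \(P\). Let \(j\) be its size and \(L\) the set of its ends in \(K\). By K\H{o}nig's theorem, the edges between \(K\) and \(P\) have a vertex cover \(Z\) of size \(j\). Put \(i=|Z\cap P|\) and \(p=|P\setminus Z|\), so that \(a=|K|+i+p\).

If a vertex of \(P\setminus Z\) is deleted before exactly \(t\) other vertices of \(P\setminus Z\), then its degree at that moment is at most \(j+t\). Every deleted vertex has degree at most \(k+o(k)\) when it is deleted. Therefore
\begin{equation}\label{eq:peel}
 \binom k2\ge f(a)\ge\df(G)\ge\df(K)+\bar f(j+p)-\bar f(j)-o(k^2).
\end{equation}

Suppose that \(|K|=k\). Then \(j\le k\le|P|\le j+p\) and \(\df(K)\ge\binom k2\ge\bar f(j)\). By \eqref{eq:peel}, \(G[K]\) is almost complete, \(j=k-o(k)\), and \(\|a\|=k-o(k)\). The lemma then holds with \(X=L\). So we may assume that \(G[K]\) has minimum degree at least \((1+\eta)k\).

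\step{Step 2. Two lower bounds for \(\df(K)\).}
Take \(w\) and \(B\) from Lemma~\ref{lem:union}. Every \(u\in K\setminus B\) has a neighbor in \(K\setminus B\), so \(w(N_K[u])\le2k+o(k)\). Put \(U=K\setminus L\). Counting edges gives
\begin{equation}\label{eq:split}
 \df(K)=\df(L)+\frac12\sum_{u\in U}\bigl(2k-1-w(N_K[u])\bigr).
\end{equation}
If \(j\le k+o(k)\), then \(\df(L)\) is \(\bar f(j)+o(k^2)\) plus the number of nonadjacent pairs in \(L\). In general, the vertices of \(L\setminus B\) have at most \(k+o(k)\) neighbors in \(L\), so \(\df(L)\ge jk/2-o(k^2)\). It follows that
\begin{equation}\label{eq:first}
 \df(K)\ge\bar f(j)-o(k^2).
\end{equation}
Moreover, if \(\df(K)\le\bar f(j)+o(k^2)\), then \(j\le k+o(k)\), the graph \(G[L]\) is almost complete, and almost all \(u\in U\) satisfy \(w(N_K[u])=2k+o(k)\).

Next choose \(L'\subseteq L\) with \(|L'|=i\). Form \(J\) from \(G[K]\) by adding a copy \(z^*\) of each \(z\in L'\), joined to \(N_K[z]\) and to the copies of the neighbors of \(z\) in \(L'\). Since all degrees in \(G[K]\) are at least \(k\), we have \(\df(J)\le\df(K)-e(L')\). After \(B\) and its copies are deleted, \(J\) satisfies the hypothesis of Lemma~\ref{lem:count}. This deletion changes \(\df(J)\) and \(f(v(J))\) by \(o(k^2)\). With \(x=\|v(J)\|\), we obtain
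\begin{equation}\label{eq:second}
 \df(K)\ge\df(J)+e(L')\ge\bar f(x)+e(L')-o(k^2).
\end{equation}

\step{Step 3. We have \(j+p\ge k-o(k)\).}
Suppose that \(j+p\le k-\Omega(k)\), and put \(y=\max\{j,x\}\). As \(a=v(J)+p\), we have \(f(a)\le\bar f(x+p)\). By \eqref{eq:peel} and the concavity of \(\bar f\),
\[
 \bar f(x+p)\ge f(a)\ge\bigl(\df(K)-\bar f(y)\bigr)+\bar f(y+p)-o(k^2).
\]
By \eqref{eq:first} and \eqref{eq:second}, the bracket is at least \(-o(k^2)\). Hence
\[
 \df(K)=\bar f(y)+o(k^2),\qquad
 \bar f(y+p)=\bar f(x+p)+o(k^2)=f(a)+o(k^2).
\]
On \([0,j+p]\) the function \(\bar f\) has slope \(\Omega(k)\), so \(y=x+o(k)\). Now \eqref{eq:second} shows that \(e(L')=o(k^2)\) and \(\df(J)=f(v(J))+o(k^2)\).

If \(v(J)\le2k-\Omega(k)\), then \(x=h-v(J)=\Omega(k)\), because \(v(J)>k\). Since \(a-h=p-x>0\), we get \(f(a)=\bar f(p-x)\le\bar f(p)-\Omega(k^2)\), a contradiction. Otherwise, Lemma~\ref{lem:count} gives an almost complete subgraph of \(J\) on \(2k+o(k)\) vertices. The copies \(z^*\) span only \(e(L')=o(k^2)\) edges, so this subgraph contains \(o(k)\) of them. Deleting them contradicts Lemma~\ref{lem:nospot}.

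\step{Step 4. Finding the matching.}
Now \(\bar f(j+p)=\binom k2-o(k^2)\). By \eqref{eq:peel} and \eqref{eq:first}, \(\|a\|=k-o(k)\) and \(\df(K)=\bar f(j)+o(k^2)\). So the conclusions stated after \eqref{eq:first} hold. If \(|U|=o(k)\), then \(j=k+o(k)\), and we take \(X=L\).

Otherwise choose \(u\in U\setminus B\) such that \(Q=N_K[u]\) satisfies \(w(Q)=2k+o(k)\). For almost all \(v\in Q\cap U\), both \(w(N_K[v])\) and \(w(Q\cup N_K[v])\) equal \(2k+o(k)\). Such a vertex \(v\) is adjacent to almost all of \(Q\). Since \(G[L]\) is almost complete, so is \(G[Q]\). Take the edges matching \(Q\cap L\) into \(P\), together with a maximal matching of \(G[Q\cap U]\). The latter covers almost all of \(Q\cap U\). This gives \(w(Q)/2-o(k)=k+o(k)\) disjoint edges, each with an end in \(Q\), as required.
\end{proof}

\subsection{Completing the proofs}

\begin{lemma}\label{lem:extend}
Let \(M,M'\) be vertex-disjoint matchings in \(G\) such that \(|M|=k+o(k)\) and \(G/M\) is almost complete. Then \(e(V(M),V(M'))=o(k^2)\).
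\end{lemma}
\begin{proof}
After discarding \(o(k)\) edges of \(M\), we may assume that every vertex of \(G/M\) has \(o(k)\) nonneighbors. Suppose that the assertion fails. Since \(a=O(k)\), the edges of \(G/(M\cup M')\) between \(M\) and \(M'\) contain a bipartite graph \(\Gamma\) of minimum degree at least \(3t\), for some \(t=\Omega(k)\) with \(t<k\). By Lemma~\ref{lem:piece}, choose \(c\in V(T)\) and a union \(T_2\) of components of \(T-c\) with \(t\le v(T_2)<2t\). Map \(c\) into \(V(\Gamma)\cap M\).

If at least half of the vertices of \(T_2\) are at odd distance from \(c\), embed \(T_2\) greedily in \(\Gamma\). Otherwise, map the neighbors of \(c\) in \(T_2\) to vertices of \(V(\Gamma)\cap M\) adjacent to the image of \(c\), and continue greedily in \(\Gamma\). In either case at least \(t/2\) vertices are mapped into \(M'\). Since \(G/M\) has minimum degree \(k-o(k)\), the rest of \(T\) can be embedded greedily in \(G/M\). Thus \(G/(M\cup M')\) contains \(T\), a contradiction.
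\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blowup}]
Take \(M_0\) and \(X\) from Lemma~\ref{lem:reduction}, and put \(V_0=V(M_0)\) and \(O=V(G)\setminus V_0\). Since \(\|a\|=k-o(k)\), Lemma~\ref{lem:basic} shows that \(G\) has minimum degree at least \(k-o(k)\). Also, the distance from \(|O|\) to the nearest multiple of \(h\) is \(k-o(k)\). We show in three steps that Lemma~\ref{lem:low} applies to \(G\).

\step{Step 1. Partitioning \(O\).}
The edges of \(G[O]\) split into \(O(k)\) matchings. Applying Lemma~\ref{lem:extend} to \(M_0\) and each of them gives \(\sum_{u\in O}d_O(u)d_{V_0}(u)=o(k^3)\). So for almost all \(u\in O\), one of \(d_O(u)\) and \(d_{V_0}(u)\) is \(o(k)\). We can therefore partition \(O\) into sets \(O_1,O_2\) such that every vertex of \(O_1\) has \(o(k)\) neighbors in \(O\), and \(e(V_0,O_2)=o(k^2)\). Every vertex of \(O_1\) then has at least \(k-o(k)\) neighbors in \(V_0\).

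If \(|O_1|=o(k)\), then
\[
 \df(V_0)=\df(G)-\df(O)+o(k^2)\le f(a)-f(|O|)+o(k^2)=o(k^2).
\]
This makes \(G[V_0]\) almost complete, contrary to Lemma~\ref{lem:nospot}. Hence \(|O_1|=\Omega(k)\).

\step{Step 2. An approximate vertex cover of \(G[V_0\cup O_1]\).}
From each edge of \(M_0\), choose an end with the larger number of neighbors in \(O_1\). Let \(A\) be the set of chosen ends, and put \(A'=V_0\setminus A\).

Suppose that \(e(A',O_1)=\Omega(k^2)\). Then there is \(t=\Omega(k)\), with \(t\le k/2\), such that both ends of each of \(t\) edges of \(M_0\) have at least \(2t\) neighbors in \(O_1\). For each such edge \(xy\), with \(x\in X\), choose edges \(xu\) and \(yu'\) with \(u,u'\in O_1\), all these vertices being distinct. Replace the edges \(xy\) in \(M_0\) by the edges \(xu\) to obtain \(M\), and let \(M'\) consist of the edges \(yu'\). The graph \(G/M\) is almost complete because \(G[X]\) is. Each \(u'\) has at least \(k/2-o(k)\) neighbors in \(V(M)\), contrary to Lemma~\ref{lem:extend}.

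Thus \(e(A',O_1)=o(k^2)\). As \(|A|=k+o(k)\), all but \(o(k^2)\) pairs in \(A\times O_1\) are edges. Also, almost all vertices of \(A'\) have at least \(k-o(k)\) neighbors in \(V_0\).

Suppose next that \(e(A')=\Omega(k^2)\). Choose a matching \(M'\) in \(G[A']\) with \(t=\Omega(k)\) edges, where \(4t\le\min\{k,|O_1|\}\). By avoiding \(o(k)\) vertices, we may require that each vertex of \(V(M')\) has at least \(k-o(k)\) neighbors in \(V_0\), and that its partner in \(M_0\) is adjacent to almost all of \(O_1\). Rematch these \(2t\) partners to distinct vertices of \(O_1\), each adjacent to almost all of \(A\). This turns \(M_0\) into a matching \(M\) that is vertex-disjoint from \(M'\). Every edge of \(M\) has an end in \(A\), so \(G/M\) is still almost complete. Each vertex of \(V(M')\) has at least \(k/2-o(k)\) neighbors in \(V(M)\), again contrary to Lemma~\ref{lem:extend}. Hence \(e(A')=o(k^2)\).

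\step{Step 3. Applying Lemma~\ref{lem:low}.}
Put \(I=A'\cup O_1\). All but \(o(k^2)\) of the edges meeting \(I\) have their other end in \(A\), and \(e(V_0\cup O_1,O_2)=o(k^2)\). Since \(|A|=k+o(k)\), Lemma~\ref{lem:basic} gives
\[
 \binom k2\ge\df(G)\ge\df(A)+\df(O_2)-o(k^2)\ge\df(A)+f(|O_2|)-o(k^2).
\]
But \(\df(A)\ge\binom k2-o(k^2)\). So \(G[A]\) is almost complete, and \(|O_2|\) is within \(o(k)\) of a multiple of \(h\). It follows that \(|O_1|\ge k-o(k)\), and hence \(|I|\ge2k-o(k)\).

Almost all vertices of \(I\) have degree at most \(k+o(k)\), so they are low. By the minimum degree bound, almost all of them are adjacent to almost all of \(A\). Thus almost all vertices of \(A\) have degree at least \(3k-o(k)\), so they are high. Lemma~\ref{lem:low} now gives \(G=K_{k-1}\vee\ind{a-k+1}\), contrary to Lemma~\ref{lem:basic}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
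By Theorem~\ref{thm:source}(i), every \(\M(F)\)-free graph is blowup-free, and every member of \(\Pk(a)\) is \(\M(F)\)-free. Theorem~\ref{thm:blowup} therefore gives
\[
 g(a)=(k-1)a-f(a),\qquad \EX(a,\M(F))=\Pk(a).
\]
Put \(c=(n+k-1)/2=qh+\sigma\rho/2\). Then
\[
 a(n-a)+g(a)=c^2-(a-c)^2-f(a).
\]
The number \(c\) lies between \(qh\) and \((q+\sigma)h\), and \(f\) vanishes at both of these points. So every maximizer has the form \(a=qh+\sigma s\) with \(0\le s\le h\). For such \(a\),
\[
 (a-c)^2+f(a)=\frac{\rho^2}4+\frac{s(s+h-2\rho)}2 .
\]
If \(\rho<k\), the last term has its unique minimum \(0\) at \(s=0\), and \(\Pk(qh)=\{qK_h\}\). If \(\rho\ge k\), its minimum over the integers is \(-\binom{\rho-k+1}2\), attained exactly at \(s=\rho-k\) and \(s=\rho-k+1\). Theorem~\ref{thm:source}(ii) completes the proof.
\end{proof}

\section*{Declaration on the use of generative AI}

The new arguments and the text of this paper were produced by an AI system. They have not been formally verified.

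\end{document}
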